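\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\ol}{\overline}

\title[A Short Proof of the Generalized Schauder Estimate]{A Short Proof of the Generalized Schauder Estimate for Degenerate/Singular Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary Schauder estimate of Kim, Lee, and Yun for
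$$u_t = a^{i'j'}u_{i'j'} + 2 x_n^{\gamma/2} a^{i'n} u_{i'n} + x_n^{\gamma} a^{nn} u_{nn} + b^{i'} u_{i'} + x_n^{\gamma/2} b^n u_{n} + c u + f .$$
All orders of regularity follow at once from one barrier, a Liouville theorem, a triangular linear system, and one blow-up argument. The estimate was stated for all $\gamma\le1$. We prove it in full for $0\le\gamma\le1$, under a weaker nonresonance condition, and show by an explicit example that it is false for every $\gamma<0$. For $\gamma<0$ the same proof gives the optimal substitute. It also gives the original conclusion when $a^{i'n}$ and $b^n$ vanish, or when the normal coefficients have a sharp amount of additional regularity.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the boundary behavior of solutions to
\begin{equation}\label{eq:main}
u_t=Lu+f\quad\text{in }Q_1^+,\qquad u=0\quad\text{on }\{x_n=0\},
\end{equation}
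where $Q_1^+=(-1,1)^{n-1}\times(0,1)\times(-1,0]$, $\gamma\le1$, and
$$L=a^{i'j'}D_{i'j'}+2x_n^{\gamma/2}a^{i'n}D_{i'n}+x_n^\gamma a^{nn}D_{nn}+b^{i'}D_{i'}+x_n^{\gamma/2}b^nD_n+c .$$
Primed indices run from $1$ to $n-1$. Even for constant coefficients, solutions need not be smooth up to $\{x_n=0\}$. Kim, Lee, and Yun \cite{KLY} therefore measure regularity by approximation with \emph{$s$-polynomials}, which contain fractional powers of $x_n$, and logarithms if $\gamma=1$. Their main theorem asserts that, apart from a discrete set of exponents, data in the resulting space $C_s^{k,\alpha}$ produce solutions in $C_s^{k+2,\alpha}$. We refer throughout to the arXiv version of their paper.

The proof in \cite{KLY}, which is the only one known to us, begins with Perron's method and global H\"older estimates. It continues with derivative estimates and expansions for constant coefficients, a separate $C_s^{2+\alpha}$ theorem, and a second round of derivative estimates and expansions for $s$-polynomial coefficients. It ends with an iteration. The proof below needs no existence theory, no boundary derivative estimates, and no preliminary case $k=0$. The only outside results it uses are classical interior ones. It does not give an explicit constant.

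The problem and the method have the following sources.
\begin{enumerate}
\item Degenerate operators: Equations of this type arise from the Gauss curvature flow \cite{DH99}, from Monge--Amp\`ere equations \cite{DS09,LS17}, and from the extension problem for the fractional Laplacian \cite{CS07}. The range $1<\gamma<2$ is treated in \cite{KLY0}. For operators in which the weight multiplies all second derivatives, see \cite{LY,JTXZ}. The function spaces, and the idea of replacing the coefficients by $s$-polynomials, are taken from \cite{KLY}.
\item Blow-up arguments: Simon \cite{Sim97} derived Schauder estimates from Liouville theorems. We use the variant in which a best approximation is subtracted at each scale, due to Serra \cite{Ser15} and to Ros-Oton and Serra \cite{RS16}; see \cite{Kuk22} for higher order parabolic expansions. Proving a half-space Liouville theorem by tangential differences is also part of this method \cite{RS16,GR26}.
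\item Approximate solutions: Comparing $u$ only with polynomials that solve the equation to high order, found from a triangular system, is an idea used by De Silva and Savin \cite{DSS15}. In one variable it is the method of Frobenius.
\item Divergence form: Higher order Schauder estimates for weighted equations in divergence form were proved by Audrito, Fioravanti, and Vita \cite{AFV25}, who use blow-up and the conormal condition, and by Dong and Jeon \cite{DJ25} for the Dirichlet condition. These papers do not treat nondivergence coefficients in $C_s^{k,\alpha}$.
\end{enumerate}

A one-dimensional example shows that the theorem of \cite{KLY} cannot be proved as stated when $\gamma<0$. Take $\gamma=-2$ and
$$u_t=x^{-2}u_{xx}+x^{-1}b(x)u_x,\qquad b(x)=x^{1/2}.$$
The intrinsic distance to the boundary is $x^2$, the $s$-polynomials are the ordinary polynomials, and $b\in C_s^{0,1/4}$. The theorem would give an approximation of $u$ by a polynomial with error $O(x^{9/2})$. But
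$$u=\int_0^x\exp\big(-\tfrac25\xi^{5/2}\big)\,d\xi=x-\tfrac4{35}x^{7/2}+O(x^6)$$
is a solution. The cause is that $x_n^{\gamma/2}u_n$ is unbounded for $\gamma<0$, so the error made in freezing $b^n$ is larger than the bound used in the proof of \cite[Lemma 5.8]{KLY}. We prove the theorem for all $0\le\gamma\le1$, and we determine the exact loss of regularity for $\gamma<0$.

Two observations keep the proof short. First, an equation with $s$-polynomial coefficients has to be solved only modulo terms of high degree, and this is linear algebra. Second, the freezing error can be made to fall on the explicit approximate solution rather than on $u$. A crude barrier then gives enough compactness, and no derivative of $u$ is estimated near the boundary until its expansion is known.

Section \ref{sec:pre} states the results and relates the $C_s^{k,\alpha}$ norms to boundary expansions. Section \ref{sec:hol} contains the barrier and Section \ref{sec:cc} the Liouville theorem. The main theorems are proved in Section \ref{sec:gst}, and the counterexample is verified in Section \ref{sec:loss}.

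\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{enumerate}
\item Exponents: We fix $k\in\bN_0$ and $0<\alpha<1$, and put
$$\nu=k+\alpha,\qquad \sigma=\frac2{2-\gamma}\in(0,2],\qquad \cD=\{i+\sigma j:i,j\in\bN_0\}.$$
The dyadic numbers are $\frac12,\frac14,\frac18,\dots$.

\item Points: We use $y=x_n^{1/\sigma}$ as the normal variable and call $(x',t)$ the tangential variables. For $X=(x',y,t)$ let
$$|X|=\max\{|x_1|,\dots,|x_{n-1}|,|y|,|t|^{1/2}\},\qquad rX=(rx',ry,r^2t),\qquad g^{(r)}(X)=g(rX).$$
The intrinsic distance of \cite{KLY} is $s[X,Y]=|X-Y|$. We write $O=(0',0,0)$ and $E=(0',1,0)$. In degrees and in orders of derivatives, $t$ counts twice.

\item Sets: The cube $Q_r^+(Y)$ consists of the points $X$ with $y>0$ and $|X-Y|<r$ that are not later than $Y$. We put
$$Q_r^+=Q_r^+(O),\quad Q_\infty^+=\{y>0,\ t\le0\},\quad W=Q_{1/2}^+(E),\quad W'=Q_{1/4}^+(E),\quad \|g\|_r=\sup_{Q_r^+}|g|.$$

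\item Operators: The matrix $(a^{ij})$ is symmetric with eigenvalues in $[\lambda,\Lambda]$, where $\lambda>0$, and $|b^i|,|c|\le\Lambda$. We have
$$x_n^{\gamma/2}D_n=\sigma^{-1}D_y,\qquad x_n^\gamma D_{nn}=\sigma^{-2}B,\qquad B=D_{yy}+\frac{1-\sigma}{y}D_y .$$
Except in Section \ref{sec:loss}, we absorb the powers of $\sigma$ into the coefficients and into $\lambda,\Lambda$. Then $\partial_t-L$ becomes
\begin{equation}\label{eq:op}
\cL=\partial_t-a^{i'j'}D_{i'j'}-2a^{i'n}D_{i'}D_y-a^{nn}B-b^{i'}D_{i'}-b^nD_y-c .
\end{equation}
We call $a^{i'n},a^{nn},b^n$ the \emph{normal coefficients}. The operator $\cL^{(r)}$ has coefficients $a^{ij}(rX)$, $rb^i(rX)$, $r^2c(rX)$, so that $\cL^{(r)}g^{(r)}=r^2(\cL g)^{(r)}$. Solutions are classical in $\{y>0\}$ and continuous up to the boundary.

\item $s$-polynomials: A \emph{monomial} is a function $x'^\beta t^iy^e(\log y)^j$, and its degree is $|\beta|+2i+e$. Distinct monomials are linearly independent. Let $\Pi=\bR[x',t]$. The algebra of $s$-polynomials is
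$$\cS=\Pi[y,y^\sigma]\quad(\gamma<1),\qquad \cS=\Pi[y,y\log y]\quad(\gamma=1).$$
If $\mathcal V$ is a space spanned by monomials, $\mathcal V_\mu$ is the span of those of degree less than $\mu$. The space $\cS_\mu$ is finite dimensional and invariant under dilations and tangential translations.

\item H\"older norms: $C^\nu$ is the usual parabolic H\"older space in the variables $(x',y,t)$. For $\mu>0$ and $Q=Q_1^+$ or $Q_{1/2}^+$, the space $C_s^\mu(\ol Q)$ consists of the continuous functions for which
\begin{equation}\label{eq:norm}
\|g\|_{C_s^\mu(\ol Q)}=\sup_{Y\in\ol Q,\ r>0}\ \inf_{p\in\cS_\mu}\Big\{r^{-\mu}\sup_{\ol{Q_r^+(Y)}\cap\ol Q}|g-p|+\|p\|_1\Big\}
\end{equation}
is finite. Thus $C_s^{k,\alpha}=C_s^\nu$. Finally,
$$\|u\|_{C_s^{k,2+\alpha}}=\|u\|_{C_s^{\nu+2}}+\|\cL u\|_{C_s^\nu}.$$
\end{enumerate}

In \cite{KLY}, $p$ is expanded about $Y$ and the sum of the absolute values of its coefficients replaces $\|p\|_1$. By the binomial theorem this gives the same space $\cS_\mu$ and an equivalent norm. The spaces in \cite{KLY} are also required to be closures of functions smooth in the interior. Remark \ref{rmk:closure} covers that convention.

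\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $0\le\gamma\le1$, or let $\gamma<0$ and $a^{i'n}\equiv b^n\equiv0$. Assume that $k+2+\alpha-\sigma\notin\bN$ and that $a^{ij},b^i,c,f\in C_s^{k,\alpha}(\ol{Q_1^+})$. Then every solution of \eqref{eq:main} belongs to $C_s^{k,2+\alpha}(\ol{Q_{1/2}^+})$, with
$$\|u\|_{C_s^{k,2+\alpha}(\ol{Q_{1/2}^+})}\le C\Big(\|u\|_{L^\infty(Q_1^+)}+\|f\|_{C_s^{k,\alpha}(\ol{Q_1^+})}\Big).$$
The constant depends only on $n,\lambda,\Lambda,\gamma,k,\alpha$ and the $C_s^{k,\alpha}$ norms of the coefficients.
\end{theorem}

The hypothesis $k+2+\alpha\notin\cD$ of \cite{KLY} implies ours, because $\sigma+\bN\subset\cD$. The next two statements settle the remaining case.

\begin{theorem}\label{thm:sing}
Let $\gamma<0$, so that $\sigma<1$, and let $\nu\le\eta\le\nu+1-\sigma$ with $\eta\notin\bN$. Assume that $a^{ij},b^i,c,f\in C_s^\nu(\ol{Q_1^+})$ and that the normal coefficients belong to $C_s^\eta(\ol{Q_1^+})$. Then every solution of \eqref{eq:main} satisfies
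$$\|u\|_{C_s^{\eta+1+\sigma}(\ol{Q_{1/2}^+})}\le C\Big(\|u\|_{L^\infty(Q_1^+)}+\|f\|_{C_s^\nu(\ol{Q_1^+})}\Big).$$
The constant depends only on $n,\lambda,\Lambda,\gamma,\nu,\eta$ and the stated norms of the coefficients.
\end{theorem}

\begin{proposition}\label{prop:cex}
Let $\gamma<0$, $\eta>0$, and $\kappa>\eta+1+\sigma$. There is $b^n\in C_s^\eta(\ol{Q_1^+})\cap C^\infty(Q_1^+)$ such that \eqref{eq:main}, with $a^{ij}=\delta^{ij}$ and $b^{i'}=c=f=0$, has a solution that is not in $C_s^\kappa(\ol{Q_{1/2}^+})$.
\end{proposition}

With $\eta=\nu$ and $\kappa=\nu+2$, Proposition \ref{prop:cex} disproves the statement of \cite{KLY} for every $\gamma<0$ and every $k,\alpha$. Under the hypotheses of that statement, Theorem \ref{thm:sing} with $\eta=\nu$ gives $u\in C_s^{\nu+1+\sigma}$, which is best possible. The choice $\eta=\nu+1-\sigma$ recovers $u\in C_s^{\nu+2}$, and no smaller $\eta$ does.

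We prove the two theorems together. In Theorem \ref{thm:main} put $\omega=0$ and $\eta=\nu$, and in Theorem \ref{thm:sing} put $\omega=1-\sigma$. In both cases the regularity to be proved is
\begin{equation}\label{eq:kappa}
\kappa=\eta+2-\omega,\qquad\text{and}\qquad 1<\kappa\le\nu+2,\quad \kappa-\sigma\notin\bN_0 .
\end{equation}
We call the case $\gamma<0$ of Theorem \ref{thm:main} the \emph{reduced case}. In it, every operator is understood to have no $a^{i'n}$ and $b^n$ terms. Constants $C$ depend only on the quantities listed in the theorems and on the exponents and orders of derivatives under discussion.

\subsection{Interior Estimates}
Let $\cM$ denote a uniformly parabolic nondivergence operator with bounded coefficients. We use three classical facts.
\begin{enumerate}[(C1)]
\item Schauder estimate \cite{Kry96,Lie96}: If $v$ is a bounded classical solution of $\cM v=g$ in $W$, and $g$ and the coefficients are in $C^\nu(\ol W)$, then
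$$\|v\|_{C^{\nu+2}(\ol{W'})}\le C\big(\sup\nolimits_W|v|+\|g\|_{C^\nu(\ol W)}\big).$$
Here $C$ depends on $n$, $\nu$, the ellipticity, and the $C^\nu$ norms of the coefficients.
\item Compactness: Let the coefficients of $\cM_\ell$ converge uniformly in $W$ to those of an operator $\cM$ with smooth coefficients. If $v_\ell$ are uniformly bounded and $\cM_\ell v_\ell\to0$ uniformly in the classical sense, then a subsequence converges locally uniformly in $W$ to a smooth solution of $\cM v=0$. This is the Krylov--Safonov estimate \cite{KS80} together with the stability of viscosity solutions \cite{Wan92}.
\item Campanato's criterion (cf.\ \cite{Cam64}): Let $g$ be continuous with $|g|\le1$ in $Q_{3/4}^+(E)$. Suppose that for all $Y\in\ol W$ and dyadic $r\le\frac14$, $g$ is within $r^\nu$ of a polynomial of degree at most $k$ on $Q_r^+(Y)$. Then $\|g\|_{C^\nu(\ol W)}\le C$.
\end{enumerate}
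To see (C3) in this parabolic form, let $g_r$ be the mollification of $g$ at scale $r$ by a kernel that looks backward in time and reproduces polynomials of degree $k$. The derivatives of order $m$ of $g_{r/2}-g_r$ are $O(r^{\nu-m})$ on $\ol W$, and one sums over dyadic $r$.

\subsection{Estimates for $s$-polynomials}

\begin{lemma}\label{lem:poly}
For $\mu>0$ there is $\mu'<\mu$ such that every $p\in\cS_\mu$ satisfies
\begin{equation}\label{eq:doubling}
\|p\|_R\le C(R/r)^{\mu'}\|p\|_r\qquad(0<r\le R).
\end{equation}
If $Y$ has normal coordinate at least $2r$ and $\partial^m$ is a derivative of order $m$, then
\begin{equation}\label{eq:bernstein}
\sup_{Q_r^+(Y)}|\partial^mp|\le Cr^{-m}\sup_{Q_r^+(Y)}|p| .
\end{equation}
\end{lemma}

\begin{proof}
By dilation we may take $r=1$ in \eqref{eq:doubling}. Then any $\mu'<\mu$ larger than all degrees occurring in $\cS_\mu$ will do.

In \eqref{eq:bernstein} we may take $Y=E$. The elements of $\cS_\mu$ are real analytic in $\{y>0\}$. So there is a basis $\{p_i\}$ for which the lowest order homogeneous parts of the Taylor series at $E$ are linearly independent. Let $m_i$ be their degrees. The functions $r^{-m_i}p_i(E+rX)$ on $\{|X|\le1,\ t\le0\}$ extend to $r=0$, depend continuously on $r\in[0,\frac12]$ in every $C^m$ norm, and are linearly independent for each $r$. By compactness, the $C^m$ norm and the supremum norm are equivalent on their span, uniformly in $r$.
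\end{proof}

\begin{lemma}\label{lem:sum}
Let $r$ be dyadic, and let $p_\rho\in\cS_\mu$ satisfy $\|g-p_\rho\|_\rho\le M\rho^\mu$ for all dyadic $\rho\ge r$. Then, for these $\rho$,
\begin{equation}\label{eq:sum}
\|g-p_r\|_\rho\le CM\rho^\mu\qquad\text{and}\qquad\|p_r-p_\rho\|_1\le CM\rho^{\mu-\mu'} .
\end{equation}
If the hypothesis holds for all dyadic $\rho$, then $p=\lim_{r\to0}p_r$ exists, $|g-p|\le CM|X|^\mu$ in $Q_{1/2}^+$, and $\|p\|_1\le C(M+\|g\|_{1/2})$.
\end{lemma}

\begin{proof}
For dyadic $\tau\ge2r$ we have $\|p_{\tau/2}-p_\tau\|_{\tau/2}\le2M\tau^\mu$. Hence $\|p_{\tau/2}-p_\tau\|_R\le CM\tau^{\mu-\mu'}R^{\mu'}$ for $R\ge\tau$, by \eqref{eq:doubling}. Summing over $\tau\le\rho$, with $R=\rho$ and with $R=1$, gives \eqref{eq:sum}. The rest follows by letting $r\to0$.
\end{proof}

\subsection{Global Regularity}
When we work \emph{at} a point $Z\in\ol{Q_{1/2}^+}\cap\{y=0\}$, we move $Z$ to $O$ by a tangential translation. The translated domain contains
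$$\Omega=(-\tfrac12,\tfrac12)^{n-1}\times(0,1)\times(-\tfrac12,0].$$
This set contains $Q_{1/2}^+$ and the dilate of $Q_{3/4}^+(E)$ by any factor $d\le\frac12$. The next two lemmas pass from the norm \eqref{eq:norm} to expansions at such points, and back.

\begin{lemma}\label{lem:expand}
Let $\mu\ge\nu$ and $\|g\|_{C_s^\mu(\ol{Q_1^+})}\le1$. At each $Z$ there is $P\in\cS_\mu$ with
$$\|P\|_1\le C,\qquad|g-P|\le C|X|^\mu\ \text{ in }\Omega,\qquad\|(g-P)^{(d)}\|_{C^\nu(\ol W)}\le Cd^\mu\quad(0<d\le\tfrac12).$$
In particular, $\|g^{(d)}\|_{C^\nu(\ol W)}\le C$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sum} gives $P$ and the first two bounds, the second being trivial outside $Q_{1/2}^+$. So $h=d^{-\mu}(g-P)^{(d)}$ is bounded by $C$ on $Q_{3/4}^+(E)$. Fix $Y\in\ol W$. By \eqref{eq:norm}, for each dyadic $r\le\frac14$ there is $q_r\in\cS_\mu$ with $|h-q_r|\le Cr^\nu$ on $Q_r^+(Y)$, and we may take $q_{1/4}=0$. Applying \eqref{eq:bernstein} to each $q_{\tau/2}-q_\tau$ on $Q_{\tau/2}^+(Y)$, we get for $m>\nu$
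$$|\partial^mq_r|\le C\sum_{\tau\ge2r}\tau^{\nu-m}\le Cr^{\nu-m}\quad\text{on }Q_r^+(Y).$$
Thus on $Q_r^+(Y)$ the function $q_r$, and hence $h$, is within $Cr^\nu$ of the Taylor polynomial of $q_r$ of degree $k$ at $Y$. Now (C3) gives the third bound. Finally, $P^{(d)}$ is bounded in $\cS_\mu$, and so in $C^\nu(\ol W)$.
\end{proof}

\begin{lemma}\label{lem:global}
Let $|u|\le1$ in $Q_1^+$. Suppose that at each $Z$ there is $p\in\cS_\kappa$ with
$$\|p\|_1\le1,\qquad|u-p|\le|X|^\kappa\ \text{ in }\Omega,\qquad\|(u-p)^{(d)}\|_{C^{\nu+2}(\ol{W'})}\le d^\kappa\quad(0<d\le\tfrac12).$$
Then $\|u\|_{C_s^\kappa(\ol{Q_{1/2}^+})}\le C$.
\end{lemma}

\begin{proof}
Let $Y\in\ol{Q_{1/2}^+}$ and work at the boundary point below it, so that $Y=dE$ with $0\le d\le\frac12$. We name a competitor in \eqref{eq:norm} for each $r$. If $r\ge\frac12$, use $0$. If $d/4\le r<\frac12$, use $p$, since $|X|\le5r$ on $Q_r^+(Y)$. If $r<d/4$, use $p+q$, where $q$ consists of the terms of degree less than $\kappa$ in the Taylor expansion of $u-p$ at $Y$. The coefficients of degree $m$ in $q$ are at most $Cd^{\kappa-m}\le C$. Since $\kappa\le\nu+2$, the error on $Q_r^+(Y)$ is at most $Cd^\kappa(r/d)^\kappa=Cr^\kappa$.
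\end{proof}

\section{Boundary H\"older Estimate}\label{sec:hol}

The only boundary estimate we need comes from the barrier $\sqrt{x_n}=y^\theta$, where $\theta=\sigma/2\in(0,1]$. It uses no regularity of the coefficients.

\begin{lemma}\label{lem:barrier}
Suppose that $|v|\le1$ and $|\cL v|\le1/y$ in $Q_1^+$, and that $v=0$ on $\{y=0\}$. Then $|v|\le Cy^\theta$ in $Q_{1/2}^+$, where $C$ depends only on $n,\lambda,\Lambda,\gamma$.
\end{lemma}

\begin{proof}
Moving $cv$ to the right-hand side, we may assume that $c=0$ and $|\cL v|\le(1+\Lambda)/y$. We work at a point $Z$. Put $\delta=\lambda\theta/(2\Lambda)\le\frac12$, and on $Q_{1/2}^+\cap\{y<\delta\}$ consider
$$\psi=Ky^\theta+4(x_1^2+\dots+x_{n-1}^2)-4t .$$
Since $By^\theta=-\theta^2y^{\theta-2}$,
$$\cL\psi\ge K\theta(\lambda\theta-\Lambda y)y^{\theta-2}-C\ge\frac{K\lambda\theta^2}{2y}-C .$$
For large $K$ we therefore have $\cL(\psi\pm v)>0$, and $\psi\pm v\ge0$ on the parabolic boundary. At a minimum off the parabolic boundary we would have $\cL(\psi\pm v)\le0$. Hence $|v|\le\psi$, and $|v(0',y,0)|\le Ky^\theta$ for $y\le\delta$. For $y\ge\delta$ the claim is trivial.
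\end{proof}

\section{Solutions of Equations with Constant Coefficients}\label{sec:cc}

We first single out the right-hand sides and the solutions that can occur in an expansion. Put $\cF=\cS+y^{\sigma-1}\cS$, except that $\cF=\cS$ in the reduced case. Note that $\cF=\cS$ also for $\gamma=1$. Put
$$\cU=y^\sigma\Pi+y^2\cF\quad(\gamma<1),\qquad\cU=y^2\cS+(y^2\log y)\Pi\quad(\gamma=1).$$
Both spaces are spanned by monomials and are invariant under dilations and tangential derivatives. We have $\cU\subset\cS\subset\cF$ and $\cS\cF\subset\cF$. Elements of $\cU$ vanish on $\{y=0\}$, and elements of $\cF$ are $O(y^{-\omega})$ in $\Omega$.

\begin{lemma}\label{lem:G}
We have $B\,\cU\subset\cF$ and, outside the reduced case, $D_y\,\cU\subset\cF$. There is a $\Pi$-linear map $G:\cF\to\cU$ that raises degrees by two and satisfies $BG=I$.
\end{lemma}

\begin{proof}
For a polynomial $\phi$ in one variable,
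$$B\big(y^{e+2}\phi(\log y)\big)=y^e\big[(\partial+e+2)(\partial+e+2-\sigma)\phi\big](\log y).$$
The inclusions follow from this formula, from $By^\sigma=0$, and from the product rule for $D_y$. The exponents $e$ occurring in $\cF$ satisfy $e\ge\min\{0,\sigma-1\}$. Thus $e+2$ and $e+2-\sigma$ are positive, unless $\gamma=1$ and $e=0$. When they are positive, the operator in brackets is invertible on polynomials of each given degree, and its inverse defines $G$. In the remaining case put $G1=\frac12y^2\log y$.
\end{proof}

\begin{lemma}[Liouville Theorem]\label{lem:liouville}
Let $\cL_0$ be an operator \eqref{eq:op} with constant $a^{ij}$ and with $b^i=c=0$. Suppose that $\cL_0v=0$ in $Q_\infty^+$, that $v=0$ on $\{y=0\}$, and that $\|v\|_R\le CR^\kappa$ for $R\ge1$. Then $v\in\cU_\kappa$.
\end{lemma}

\begin{proof}
The operator $\cL_0$ is invariant under dilations and tangential translations. Suppose that a solution vanishing on $\{y=0\}$ satisfies $\|v\|_R\le CR^\mu$ for $R\ge1$, with some real $\mu$. Lemma \ref{lem:barrier}, followed by (C1) on the cubes $Q_{y/2}^+(X)$, gives
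$$|v|+y|D_{x'}v|+y^2|v_t|\le CR^{\mu-\theta}y^\theta\quad\text{in }Q_R^+ .$$
Fix a tangential vector $H$ with nonpositive time component. Using the bound on $v$ where $y\le1$, and the bounds on its derivatives where $y\ge1$, we obtain
$$\|v(\cdot+H)-v\|_R\le C_HR^{\mu-\theta}\qquad(R\ge1).$$
This difference is again a solution vanishing on $\{y=0\}$. Starting from $\mu=\kappa$, repeating the step $J>\kappa/\theta$ times, and letting $R\to\infty$, we see that all $J$-fold tangential differences of $v$ vanish. Hence $v$ is a finite sum
$$v=\sum v_{\beta i}(y)\,x'^\beta t^i .$$
Each $v_{\beta i}(y)$ is a fixed linear combination of values of $v$ at height $y$. So it is smooth for $y>0$ and tends to $0$ as $y\to0$.

The equation expresses $Bv_{\beta i}$ as a linear combination of the coefficients of higher tangential degree and their first derivatives. Since $By^{\sigma+j}=j(\sigma+j)y^{\sigma+j-2}$, the operator $B$ maps $y^{\sigma+1}\bR[y]$ onto $y^{\sigma-1}\bR[y]$. Its kernel is spanned by $1$ and $y^\sigma$, and the boundary condition excludes the constant. Downward induction on $|\beta|+2i$ now gives $v_{\beta i}\in y^\sigma\bR[y]$. In the reduced case no first derivatives occur, and the induction gives $v_{\beta i}\in y^\sigma\bR[y^2]$.

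In either case $v\in\cU$, and its monomials have degrees in $\sigma+\bN_0$. These degrees are at most $\kappa$ by the growth bound, and differ from $\kappa$ by \eqref{eq:kappa}.
\end{proof}

\section{Generalized Schauder Estimates}\label{sec:gst}

\subsection{Approximate solutions of equations with $s$-polynomial coefficients}
Let $\pi:\cF\to\cF_{\kappa-2}$ delete all monomials of degree at least $\kappa-2$. Its kernel is invariant under dilations. We fix a norm $|\cdot|$ on the finite dimensional space $\cF_{\kappa-2}$. By Lemma \ref{lem:G}, an operator \eqref{eq:op} with coefficients in $\cS$ maps $\cU$ into $\cF$.

\begin{lemma}\label{lem:formal}
Let $\cL_P$ be an operator \eqref{eq:op} whose coefficients lie in a bounded subset of $\cS_\eta$, and whose coefficient of $-B$ has value $A\ge\lambda$ at $O$. For every $F\in\cF$ there is $p\in\cU_\kappa$ with
$$\pi\cL_Pp=\pi F\qquad\text{and}\qquad\|p\|_1\le C|\pi F|,$$
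where $C$ also depends on the bounded set.
\end{lemma}

\begin{proof}
On $\cF_{\kappa-2}$ consider
$$T=A^{-1}\pi(\cL_P+AB)G=I+A^{-1}\pi\cL_PG .$$
Expand the coefficients of $\cL_P+AB$ in monomials. The resulting terms are of two kinds. Constant multiples of $\partial_t$, $D_{i'j'}$, and $D_{i'}D_y$ lower the degree by two and lower the tangential degree. Every other term lowers the degree by less than two, or does not lower it. So $T$ sends a monomial to a combination of monomials having either larger degree, or the same degree and smaller tangential degree. Thus $T$ is strictly triangular, and $T^J=0$ for $J=\dim\cF_{\kappa-2}$. Take
$$p=-A^{-1}G(I+T+\dots+T^{J-1})\pi F .\qedhere$$
\end{proof}

\subsection{Freezing the coefficients}
We work at a point $Z$. Apply Lemma \ref{lem:expand} to each coefficient of $\cL$, with $\mu=\eta$ for the normal coefficients and $\mu=\nu$ for the others. Let $\cL_P$ be the operator whose coefficients are the resulting $s$-polynomials. Errors will be measured by
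$$N(g)=\sup_\Omega\frac{y\,|g|}{|X|^{\kappa-1}}+\sup_{0<d\le1/2}d^{2-\kappa}\|g^{(d)}\|_{C^\nu(\ol W)} .$$

\begin{lemma}\label{lem:freeze}
If $p\in\cU_\kappa$ and $F\in\cS_\nu$ satisfy $\pi\cL_Pp=\pi F$, then
$$N(\cL p-F)\le C(\|p\|_1+\|F\|_1).$$
\end{lemma}

\begin{proof}
Assume $\|p\|_1+\|F\|_1\le1$, and write $\cL p-F=(\cL_Pp-F)+(\cL-\cL_P)p$.

The first part is a bounded combination of monomials of $\cF$, from a fixed finite list, of degree at least $\kappa-2$. Each has finite $N$, because its power of $y$ exceeds $-1$. Logarithms do no harm: they occur only for $\gamma=1$, and then the degrees are integers and so strictly exceed $\kappa-2=\nu$.

The second part is a sum of terms $(a-P)q$, where $a$ is a coefficient, $P$ is its expansion, and $q$ is the corresponding derivative of $p$. If $a$ is a normal coefficient, then $q\in\cF$, so
$$|q|\le Cy^{-\omega}\ \text{ in }\Omega,\qquad\|q^{(d)}\|_{C^\nu(\ol W)}\le Cd^{-\omega}.$$
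Lemma \ref{lem:expand} then gives $N((a-P)q)\le C$, because $\eta-\omega=\kappa-2$ and $\omega<1$. For the other coefficients $q\in\cS$, so the same bounds hold with $0$ in place of $\omega$, and we use $\nu\ge\kappa-2$.
\end{proof}

\subsection{The blow-up argument}
Let $\cH=\{p\in\cU_\kappa:\pi\cL_Pp=0\}$ be the space of approximate solutions of the homogeneous equation.

\begin{lemma}\label{lem:blowup}
Suppose that $|w|\le1$ and $y|\cL w|\le|X|^{\kappa-1}$ in $Q_{1/2}^+$, and that $w=0$ on $\{y=0\}$. Then there is $p\in\cH$ with $\|p\|_1\le C$ and $|w-p|\le C|X|^\kappa$ in $Q_{1/2}^+$.
\end{lemma}

\begin{proof}
For dyadic $\rho$, let $p_\rho$ minimize $\|w-p\|_\rho$ over $p\in\cH$, and put $\Phi(\rho)=\rho^{-\kappa}\|w-p_\rho\|_\rho$. Comparison with $0$ gives $\Phi(\rho)\le\rho^{-\kappa}$ and $\|p_\rho\|_\rho\le2$. By Lemma \ref{lem:sum}, it suffices to prove $\Phi\le C$.

Suppose that no such constant exists. Then for each $\ell\in\bN$ there are an operator and a function $w$, obeying the same bounds, for which $\Phi$ exceeds $\ell$ somewhere. We mostly suppress the index $\ell$. Let $r$ be the largest dyadic number with $M:=\Phi(r)>\ell$. Then $r\to0$ as $\ell\to\infty$, and $\Phi(\rho)\le M$ for $\rho\ge r$. For these $\rho$, \eqref{eq:sum} and \eqref{eq:doubling} give
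$$\|w-p_r\|_\rho\le CM\rho^\kappa,\qquad\|p_r\|_1\le C\rho^{-\kappa'}+CM\rho^{\kappa-\kappa'},$$
where $\kappa'<\kappa$. Letting first $\ell\to\infty$ and then $\rho\to0$ in the second inequality shows that $\|p_r\|_1/M\to0$. Define
$$v_\ell=\frac{(w-p_r)^{(r)}}{Mr^\kappa}.$$
This function vanishes on $\{y=0\}$. By the first inequality, and by Lemma \ref{lem:freeze} with $F=0$,
$$\|v_\ell\|_R\le CR^\kappa\quad\Big(1\le R\le\frac1{2r}\Big),\qquad y\,|\cL^{(r)}v_\ell|\le\frac{1+C\|p_r\|_1}{M}\,|X|^{\kappa-1}=o(1)\,|X|^{\kappa-1}.$$

Pass to a subsequence along which $a^{ij}(O)$ converges. The coefficients of $\cL_P^{(r)}$ then converge in $\cS_\eta$ to those of an operator $\cL_0$ as in Lemma \ref{lem:liouville}. By Lemma \ref{lem:expand}, those of $\cL^{(r)}$ converge to the same limits, uniformly on bounded sets. Lemma \ref{lem:barrier}, rescaled, gives $|v_\ell|\le C_Ry^\theta$ in each $Q_R^+$ for large $\ell$. Together with (C2), this shows that a further subsequence converges uniformly on each $Q_R^+$ to a function $v$ satisfying the hypotheses of Lemma \ref{lem:liouville}. Hence $v\in\cU_\kappa$.

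It remains to correct $v$ to an approximate solution. Since $\pi\cL_P^{(r)}v\to\pi\cL_0v=0$, Lemma \ref{lem:formal} provides $q_\ell\in\cU_\kappa$ with
$$\pi\cL_P^{(r)}(v-q_\ell)=0\qquad\text{and}\qquad\|q_\ell\|_1\to0 .$$
By dilation invariance, $p_r+Mr^\kappa(v-q_\ell)^{(1/r)}\in\cH$. The minimality of $p_r$ therefore gives
$$1\le\|v_\ell-v+q_\ell\|_1\to0,$$
a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sing}}
By linearity we may assume $\|u\|_{L^\infty(Q_1^+)}+\|f\|_{C_s^\nu(\ol{Q_1^+})}\le1$. We work at a point $Z$. Let $F\in\cS_\nu$ be the expansion of $f$ from Lemma \ref{lem:expand}. Then $N(f-F)\le C$, because $\nu\ge\kappa-2$.

Lemma \ref{lem:formal} gives $p_0\in\cU_\kappa$ with $\pi\cL_Pp_0=\pi F$ and $\|p_0\|_1\le C$. By Lemma \ref{lem:freeze}, $N(\cL(u-p_0))\le C$. So Lemma \ref{lem:blowup} applies to $(u-p_0)/C$. Adding the resulting element of $\cH$ to $p_0$, we obtain $p\in\cU_\kappa$ with
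$$\pi\cL_Pp=\pi F,\qquad\|p\|_1\le C,\qquad|u-p|\le C|X|^\kappa\ \text{ in }\Omega .$$
The last bound is trivial outside $Q_{1/2}^+$. By Lemma \ref{lem:freeze} again, $N(f-\cL p)\le C$.

For $0<d\le\frac12$ we have
$$\cL^{(d)}(u-p)^{(d)}=d^2(f-\cL p)^{(d)}\quad\text{in }W .$$
On $W$ the operator $\cL^{(d)}$ is uniformly parabolic, and its coefficients are bounded in $C^\nu(\ol W)$ by Lemma \ref{lem:expand}. Both the supremum of $|(u-p)^{(d)}|$ and the $C^\nu(\ol W)$ norm of the right-hand side are at most $Cd^\kappa$. By (C1),
$$\|(u-p)^{(d)}\|_{C^{\nu+2}(\ol{W'})}\le Cd^\kappa .$$
Lemma \ref{lem:global} now gives $\|u\|_{C_s^\kappa(\ol{Q_{1/2}^+})}\le C$. This is Theorem \ref{thm:sing}. Since $\cL u=f$, it is also Theorem \ref{thm:main}.\qed

\begin{remark}\label{rmk:closure}
Theorem \ref{thm:main} remains true if each $C_s^\mu(\ol Q)$ is replaced, as in \cite{KLY}, by the closure of its elements that are smooth in $Q$. Only the membership of $u$ needs proof.

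By Lemma \ref{lem:expand}, the data are then locally $C^\nu$ limits of smooth functions in $Q_{1/2}^+$, so translations act continuously on them in local $C^\nu$ norms. Apply (C1) to $u(\cdot+H)-u$, where $H$ has nonpositive time component. This gives $u(\cdot+H)\to u$ locally in $C^{\nu+2}$ as $H\to0$. Hence backward mollifications of $u$ converge locally in $C^{\nu+2}$.

Take a locally finite smooth partition of unity $\{\chi_i\}_{i\ge1}$ on $Q_{1/2}^+$ with compact supports, and mollifications $u_i$ with $\|\chi_i(u_i-u)\|_{C^{\nu+2}}\le2^{-i}\varepsilon$. Then $\sum\chi_iu_i$ is smooth in $Q_{1/2}^+$. Its difference from $u$ has $C^{\nu+2}$ norm at most $\varepsilon$, and so $C_s^{\nu+2}$ norm at most $C\varepsilon$ by Taylor's formula.
\end{remark}

\section{Loss of Regularity for Singular Equations}\label{sec:loss}

\begin{proof}[Proof of Proposition \ref{prop:cex}]
Since $\cD$ is discrete, we can choose $\mu\ge\eta$ such that $\mu+1+\sigma$ is less than $\kappa$ and does not belong to $\cD$. In the original variables of \eqref{eq:main}, put
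$$b^n=x_n^{\mu/\sigma}=y^\mu,\qquad u=\int_0^{x_n}\exp\Big(-\frac{\sigma}{\mu+1}\,\xi^{(\mu+1)/\sigma}\Big)\,d\xi .$$
Since $1/\sigma=1-\gamma/2$, we have $x_n^{\gamma/2}u_{nn}=-b^nu_n$. So $u$ solves \eqref{eq:main}.

To see that $b^n\in C_s^\eta(\ol{Q_1^+})$, let $Y$ have normal coordinate $d$. If $r\ge d/2$, use $p=0$ in \eqref{eq:norm}. If $r<d/2$, use the terms of degree less than $\eta$ in the Taylor expansion of $y^\mu$ at $d$. Their coefficients are bounded, and the error is at most $Cd^\mu(r/d)^\eta\le Cr^\eta$.

On the other hand,
$$u=y^\sigma-\frac{\sigma^2+o(1)}{(\mu+1)(\mu+1+\sigma)}\,y^{\mu+1+\sigma}\qquad\text{as }y\to0 .$$
If $u$ belonged to $C_s^\kappa(\ol{Q_{1/2}^+})$, Lemma \ref{lem:sum} would give $p\in\cS_\kappa$ with $u-p=O(|X|^\kappa)$. Then $p(0',y,0)-y^\sigma$ would be a finite sum of powers of $y$ with exponents in $\cD$, asymptotic to a nonzero multiple of $y^{\mu+1+\sigma}$. This contradicts the choice of $\mu$.
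\end{proof}

\end{document}
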